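\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\dsh}{\mathrm{DSH}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of equidistribution on $\PP^k$]{A short proof of equidistribution for currents with locally bounded super-potentials on $\PP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


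\begin{abstract}
We give a short proof of Ahn's theorem that, for a holomorphic endomorphism of $\PP^k$ of degree $d\geq 2$, the normalized pull-backs of a positive closed $(p,p)$-current converge exponentially fast to the Green $(p,p)$-current, provided that its super-potential is bounded near a certain invariant analytic subset. The current is regularized at a single scale, and no integrals over tubular neighborhoods have to be estimated. For any $1<\lambda<\sqrt d$, the subset can be chosen so that the speed is $O(\lambda^{-n})$.
\end{abstract}
\maketitle

\section{Introduction}
Consider a holomorphic map $f:\PP^k\to\PP^k$ of algebraic degree $d\geq 2$. Write $\omega$ for the Fubini--Study form of volume one, $T:=\lim d^{-n}(f^n)^*\omega$ for the Green current of $f$, and $\cC_p$ for the set of positive closed $(p,p)$-currents of mass one, where $1\leq p\leq k$. The equidistribution problem asks which $S\in\cC_p$ satisfy $d^{-pn}(f^n)^*S\to T^p$. Ahn gave a sufficient condition that applies to every $f$ and every $p$. The terminology is recalled in Section \ref{sec:super}.

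\begin{theorem}[See Theorem 1.2 in \cite{Ahn18}]\label{thm:ahn}
The map $f$ has an invariant analytic subset $E\neq\PP^k$, possibly empty, with the following property. If the super-potential of $S\in\cC_p$ is continuous or bounded near $E$, or if $S$ is PC or PB near $E$, then $d^{-pn}(f^n)^*S\to T^p$ at an exponential rate.
\end{theorem}

Our aim is to give a short proof of this theorem, in the following more precise form.

\begin{theorem}\label{thm:main}
Let $1<\delta<d$. There is an analytic subset $E\neq\PP^k$, possibly empty and depending only on $f$ and $\delta$, such that $f(E)=E$ and the following holds. If $S\in\cC_p$ satisfies near $E$ one of the four conditions in Theorem \ref{thm:ahn}, then there is a constant $C>0$ such that
\begin{displaymath}
\big|\langle d^{-pn}(f^n)^*S-T^p,\varphi\rangle\big|\leq C\,\|\varphi\|_{\cC^2}\,(\delta/d)^{n/2}
\end{displaymath}
for all $n\geq 0$ and all smooth $(k-p,k-p)$-forms $\varphi$.
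\end{theorem}

For a suitable $\delta$, this set $E$ is contained in the one used in \cite{Ahn18} (Remark \ref{rem:E}).
\smallskip

The proof in \cite{Ahn18} regularizes after each of the $n$ iterations, at $n$ different scales. Each error is then estimated on three regions of $\PP^k$. This requires the main lemmas of \cite{Ahn16}, the estimates of \cite{DS09} for the singularities of the Green kernel, a second cocycle for the multiplicities of the critical values, and a study of the boundaries of tubes around $E$. None of these is needed here.

Our argument is as follows. Put $\Psi:=d^{-pn}(f^n)_*\varphi$, let $S_\eps$ be the regularization of $S$ at scale $\eps$, and let $\chi$ be a cut-off function equal to $1$ near $E$. Formally,
\begin{displaymath}
\langle S-\omega^p,\Psi\rangle=\langle S_\eps-\omega^p,\Psi\rangle+\langle S-S_\eps,\chi\Psi\rangle+\langle S-S_\eps,(1-\chi)\Psi\rangle.
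\end{displaymath}
The first term is $O(d^{-n}|\log\eps|)$, by the convexity of subharmonic means. We let $\chi$ pass from $1$ to $0$ on a region where $|\log\dist(\cdot,E)|$ is of order $M$, with $M\gg n$. Then $dd^c\chi$ is dominated by a closed form of mass $O(1/M)$, and the hypothesis on $S$ makes the second term $O(d^{-n}+1/M)$. In the third term, the monotonicity of subharmonic means allows us to replace $(1-\chi)\Psi$ by the standard potential of a current $(\omega+dd^cw)^{k-p+1}$, where $w$ is a H\"older continuous \emph{function}. One integration by parts then gives the bound $e^{CM}\eps^{c\delta^{-n}}$. It remains to take $M=(d/\delta)^{n/2}$ and $|\log\eps|$ of order $M\delta^n$.
\smallskip

We comment on earlier work and on what we take from it. Exponential equidistribution was proved by Dinh--Sibony (\cite{DS10}) for $p=k$ and by Taflin (\cite{Taflin}) for $p=1$. For general $p$, it was proved by Dinh--Sibony (\cite{DS09}) when $f$ is generic, and by Ahn (\cite{Ahn16}, and \cite{Ahn24} on K\"ahler manifolds) when $S$ is smooth near $E$. Recently, Liu--Yang--You (\cite{LYY}) proved the Dinh--Sibony conjecture on inverse images of algebraic cycles. Their theorems allow the cycle to meet the exceptional set, but they concern cycles rather than general currents and do not contain Theorem \ref{thm:ahn}.

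The regularization by automorphisms, its subharmonicity in the parameter, and the idea of dominating push-forwards by powers of $f_*\omega$ come from \cite{DS09}. Cut-off functions built from quasi-plurisubharmonic functions are used in \cite{DS09} and \cite{Ahn18}. Our comparison estimate, Proposition \ref{prop:compare}, is an elementary relative of the domination principle of Dinh--Nguy\^en--Vu (Theorem 1.1 in \cite{DNV}). It is also close to Proposition 2.3 in \cite{LYY}, where a positive current given by Jensen's formula is tested against powers of $(1,1)$-forms. The set $E$ is due to Dinh (\cite{Dinh}), following Favre (\cite{Favre}), and the \L ojasiewicz inequality that we use is from \cite{DS10}. We include short proofs of these last two results. Apart from standard facts of complex and semi-algebraic geometry, the only result quoted without proof is the continuity of the pull-back operator.
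\medskip

Section 2 contains the estimates on regularized currents, and Section 3 puts the hypothesis on $S$ in the form that we use. The set $E$ is constructed in Section 4 and the function $w$ in Section 5. Theorem \ref{thm:main} is proved in Section 6.

\subsection*{Notations}
\begin{itemize}
\item $q:=k-p$, and $dd^c$ is normalized so that $\omega=dd^c\log\|z\|$ in homogeneous coordinates;
\item $\omega_w:=\omega+dd^cw$ for a function $w$, and q-psh means quasi-plurisubharmonic;
\item $\dist([z],[z']):=\|z\wedge z'\|/(\|z\|\|z'\|)\leq 1$ is the chordal distance, and $\dist(\cdot,\emptyset):=1$;
\item $w$ is $(K,\alpha)$-H\"older if $|w(x)-w(y)|\leq K\dist(x,y)^\alpha$ for all $x,y\in\PP^k$;
\item $\|R\|:=\langle R,\omega^{k-s}\rangle$ is the mass of a positive $(s,s)$-current $R$;
\item $\lesssim$ means $\leq$ up to a constant factor. In Section \ref{sec:currents} this factor depends only on $k$. Afterwards it may depend on $f$, $\delta$ and $S$, but never on the test form or on the parameters $n,M,\theta,\eps$.
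\end{itemize}

\section{Currents}\label{sec:currents}
Our reference for positive currents is \cite{Demailly}. Positivity is meant in the strong sense. Products of positive closed $(1,1)$-currents with continuous potentials are those of Bedford--Taylor, for which integration by parts is valid. The mass of a positive closed current depends only on its cohomology class. In particular, on positive closed $(s,s)$-currents, $(f^n)^*$ multiplies masses by $d^{sn}$ and $(f^n)_*$ multiplies them by $d^{(k-s)n}$. Here $(f^n)^*$ is the weakly continuous extension to positive closed currents of the pull-back of smooth forms (Theorem 1.1 in \cite{DS07}).

For a real $(q,q)$-current $\Psi$, set
\begin{displaymath}
|\Psi|_*:=\inf\{\|R\|: R\text{ is positive closed and }dd^c\Psi\geq -R\}.
\end{displaymath}
Since $R+dd^c\Psi$ is positive closed of mass $\|R\|$, this is a seminorm on the space where it is finite.

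Let $B$ be the ball $\{\|\zeta\|<1/2\}$ in the space of complex $(k+1)\times(k+1)$ matrices with the Hilbert--Schmidt norm. For $\zeta\in B$, let $\tau_\zeta$ be the automorphism of $\PP^k$ induced by $I+\zeta$. Fix a smooth radial probability measure $\rho$ with compact support in $B$. For $0<\theta\leq1$, the $\theta$-regularization of currents and its transpose are
\begin{displaymath}
S_\theta:=\int(\tau_{\theta\zeta})_*S\,d\rho(\zeta),\qquad \Psi^\theta:=\int\tau_{\theta\zeta}^*\Psi\,d\rho(\zeta),
\end{displaymath}
so that $\langle S_\theta,\Psi\rangle=\langle S,\Psi^\theta\rangle$. Both operators preserve positive closed currents and their masses, and $S_\theta\to S$ as $\theta\to0$. They have smooth kernels, because $(\zeta,x)\mapsto(x,\tau_{\theta\zeta}(x))$ is a submersion. Hence $S_\theta$ and $\Psi^\theta$ are smooth, and for fixed $\theta$ the forms $S_\theta$, $S\in\cC_p$, are bounded in $\cC^\infty$.

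In particular, smooth forms are dense in $\cC_p$ and $\langle S_\theta,\Psi\rangle$ is continuous in $S$. So, in the proofs of this section, \emph{we may assume that $S$ is smooth}.

\begin{lemma}[cf. Sections 2.5 and 3.1 in \cite{DS09}]\label{lem:convex}
There is a constant $c_0>0$ such that, if $S\in\cC_p$ and $\Psi$ is a real $(q,q)$-current with $dd^c\Psi\geq-\omega^{q+1}$, then $\langle S_\theta,\Psi\rangle+c_0\theta^2$ is a convex non-decreasing function of $\log\theta$ for $0<\theta\leq1$.
\end{lemma}

\begin{proof}
On $B\times\PP^k$, put $\Phi(\zeta,x):=\tau_\zeta(x)$ and $\pi(\zeta,x):=\zeta$, and regard $S$ as a form in $x$. The smooth function $h(\zeta):=\langle(\tau_\zeta)_*S,\Psi\rangle$ equals $\pi_*(S\wedge\Phi^*\Psi)$. Since $S$ is positive and closed,
\begin{displaymath}
dd^ch=\pi_*(S\wedge\Phi^*dd^c\Psi)\geq-\pi_*(S\wedge\Phi^*\omega^{q+1})\geq-c\,dd^c\|\zeta\|^2.
\end{displaymath}
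Here $c$ depends only on $k$, because $\|S\|=1$ and $\Phi^*\omega^{q+1}$ is bounded. Thus $h+c\|\zeta\|^2$ is plurisubharmonic, and $\int\big(h(\theta\zeta)+c\|\theta\zeta\|^2\big)d\rho(\zeta)$ is a radial subharmonic function of $\theta\in\CC$ near the closed unit disc. Such a function is convex and non-decreasing in $\log|\theta|$. Take $c_0:=c\int\|\zeta\|^2d\rho$.
\end{proof}

We first use the convexity.

\begin{corollary}[cf. Lemma 3.2.10 in \cite{DS09}]\label{cor:log}
For $S\in\cC_p$, $0<\eps\leq 1$ and every real $(q,q)$-current $\Psi$,
\begin{displaymath}
|\langle S_\eps-\omega^p,\Psi\rangle|\lesssim(1+|\log\eps|)\,|\Psi|_*.
\end{displaymath}
\end{corollary}

\begin{proof}
By homogeneity, it suffices to get the bound $1+|\log\eps|$ when $dd^c\Psi\geq-R$ with $R\in\cC_{q+1}$. Write $R=\omega^{q+1}+dd^cU$ with $U$ a real current. Then $\Psi$ is the difference of $\Psi+U$ and $U$, which both satisfy the hypothesis of Lemma \ref{lem:convex}. So we may assume that $\Psi$ satisfies it. The function
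\begin{displaymath}
H(t):=\langle S_{e^t}-\omega^p,\Psi\rangle+c_0e^{2t}
\end{displaymath}
is then convex and non-decreasing for $t\leq0$. For $t=0$ and $t=-1$, the form $S_{e^t}-\omega^p$ is exact and lies in a fixed bounded subset of $\cC^\infty$. It therefore equals $dd^cV$ with $V$ smooth and $\|V\|_\infty\lesssim1$. As $dd^c\Psi$ is a difference of two elements of $\cC_{q+1}$, we get $|H(0)|,|H(-1)|\lesssim1$. This bounds $H$ on $[-1,0]$, while for $t\leq-1$,
\begin{displaymath}
H(-1)\geq H(t)\geq H(-1)+(t+1)\big(H(0)-H(-1)\big).
\end{displaymath}
Hence $|H(t)|\lesssim 1+|t|$.
\end{proof}

The monotonicity gives the key estimate. Note that $\Psi$ enters only through a bound on $dd^c\Psi$.

\begin{proposition}\label{prop:compare}
Let $w$ be a $(K,\alpha)$-H\"older function with $\omega_w\geq0$, where $K\geq1$ and $0<\alpha\leq1$. Let $\Psi$ be a real $(q,q)$-current with $\pm dd^c\Psi\leq\omega_w^{q+1}$. Then, for $S\in\cC_p$ and $0<\theta\leq\eps\leq1$,
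\begin{displaymath}
|\langle S_\eps-S_\theta,\Psi\rangle|\lesssim K\eps^\alpha.
\end{displaymath}
\end{proposition}

\begin{proof}
The current $U:=\sum_{j=0}^qw\,\omega_w^j\wedge\omega^{q-j}$ satisfies $dd^cU=\omega_w^{q+1}-\omega^{q+1}$. So Lemma \ref{lem:convex} applies to $U+\Psi$ and to $U-\Psi$, and gives $\langle S_\eps-S_\theta,U\pm\Psi\rangle\geq-c_0\eps^2$. In other words,
\begin{displaymath}
|\langle S_\eps-S_\theta,\Psi\rangle|\leq\langle S_\eps-S_\theta,U\rangle+c_0\eps^2.
\end{displaymath}
It is now enough to show that $|\langle S,\tau^*U-U\rangle|\lesssim K\eps^\alpha$ for $\tau=\tau_\zeta$ with $\|\zeta\|<\eps/2$.

Since $\dist(\tau(x),x)\lesssim\eps$, we have $\|w\circ\tau-w\|_\infty\lesssim K\eps^\alpha$. The function $\ell:=\log(\|z+\zeta z\|/\|z\|)$ satisfies $\|\ell\|_\infty\lesssim\eps$, and
\begin{displaymath}
\tau^*\omega-\omega=dd^c\ell,\qquad\tau^*\omega_w-\omega_w=dd^c(\ell+w\circ\tau-w).
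\end{displaymath}
Thus each summand of $U$ has the form $w\Omega$, where $\Omega=\Omega_1\wedge\dots\wedge\Omega_q$, $\Omega_i\in\{\omega,\omega_w\}$, and $\tau^*\Omega_i-\Omega_i=dd^c\eta_i$ with $\|\eta_i\|_\infty\lesssim K\eps^\alpha$. Put
\begin{displaymath}
\Gamma_i:=\Omega_1\wedge\dots\wedge\Omega_{i-1}\wedge\tau^*(\Omega_{i+1}\wedge\dots\wedge\Omega_q),
\end{displaymath}
so that $\tau^*\Omega-\Omega=\sum_i dd^c\eta_i\wedge\Gamma_i$. Moving $dd^c$ from $\eta_i$ to $w$, we obtain
\begin{displaymath}
\langle S,\tau^*(w\Omega)-w\Omega\rangle=\int(w\circ\tau-w)\,\tau^*\Omega\wedge S+\sum_{i=1}^q\int\eta_i\,(\omega_w-\omega)\wedge\Gamma_i\wedge S.
\end{displaymath}
The measures $\tau^*\Omega\wedge S$, $\omega_w\wedge\Gamma_i\wedge S$ and $\omega\wedge\Gamma_i\wedge S$ are probability measures. So the right-hand side is $O(K\eps^\alpha)$.
\end{proof}

\section{Super-potentials and PC/PB currents}\label{sec:super}
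We need the super-potential $\cU_S$ of $S\in\cC_p$ only on smooth real exact $(q+1,q+1)$-forms. There it is given, whatever its mean, by
\begin{displaymath}
\cU_S(dd^c\psi)=\langle S-\omega^p,\psi\rangle.
\end{displaymath}
The right-hand side depends only on $dd^c\psi$, because $S-\omega^p$ is $dd^c$-exact. The DSH norm of a smooth real $(q,q)$-form is, up to equivalence, $\|\psi\|_\dsh:=\|\psi\|_{\cL^1}+|\psi|_*$.

\begin{definition}[See Sections 3 and 4 in \cite{Ahn18}]
Let $W\subset\PP^k$ be open.
\begin{enumerate}
\item $\cU_S$ is \emph{bounded} in $W$ if $|\cU_S(R_+-R_-)|\lesssim\|R_+\|$ whenever $R_\pm$ are smooth positive closed $(q+1,q+1)$-forms of equal mass and $R_+-R_-$ has compact support in $W$.
\item $S$ is \emph{PB} in $W$ if $|\langle S,\psi\rangle|\lesssim\|\psi\|_\dsh$ whenever $\psi$ is a smooth real $(q,q)$-form with compact support in $W$.
\end{enumerate}
One says that $\cU_S$ is \emph{continuous} (resp., $S$ is \emph{PC}) in $W$ if the linear form in (1) (resp., (2)) extends, continuously for the weak topology, to the currents $R_+-R_-$ with $\|R_+\|\leq1$ (resp., $\psi$ of DSH norm at most $1$) that have compact support in $W$. A property holds \emph{near} $E$ if it holds in some neighborhood of $E$.
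\end{definition}

The hypothesis of Theorem \ref{thm:main} will be used only through the next statement.

\begin{proposition}\label{prop:hyp}
Suppose that $S\in\cC_p$ has one of these four properties near an analytic set $E$. Then there are a neighborhood $W$ of $E$ and $0<\theta_0\leq 1$ such that
\begin{displaymath}
|\langle S_\theta-\omega^p,\Psi\rangle|\lesssim|\Psi|_*
\end{displaymath}
for all $0<\theta\leq\theta_0$ and all real $(q,q)$-currents $\Psi$ supported in $W$.
\end{proposition}

\begin{proof}
Assume first that $\cU_S$ is bounded in $W_1\supset E$, and take an open set $W$ with $E\subset W\Subset W_1$. For $\theta_0$ small, $\Psi^\theta$ has compact support in $W_1$. If $R$ is positive closed and $dd^c\Psi\geq-R$, then $dd^c\Psi^\theta=(R+dd^c\Psi)^\theta-R^\theta$ is a difference of smooth positive closed forms of mass $\|R\|$. Since $\rho$ is invariant under conjugation by unitary matrices, $(\omega^p)_\theta$ is unitarily invariant of mass one, and hence equals $\omega^p$. Therefore
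\begin{displaymath}
|\langle S_\theta-\omega^p,\Psi\rangle|=|\langle S-\omega^p,\Psi^\theta\rangle|=|\cU_S(dd^c\Psi^\theta)|\lesssim\|R\|.
\end{displaymath}

The other three cases reduce to this one, as observed in \cite{Ahn18}; here is the argument. Continuity implies boundedness, and PC implies PB. Indeed, if the linear form took values $c_j\to\infty$ at elements $x_j$ of the unit ball, it would take the value $1$ along the sequence $x_j/c_j\to0$.

Finally, let $S$ be PB in $W_2$ and let $E\subset W_1\Subset W_2$. Fix a smooth function $\gamma$ with compact support in $W_2$ and equal to $1$ near $\overline{W_1}$. Let $R=R_+-R_-$ be as in (1), with support in $W_1$. Hodge theory gives a smooth real solution of $dd^cU=R$ by applying to $R$ a fixed operator of order $-2$, which is bounded on $\cL^1$ and has a kernel smooth off the diagonal. So $\|U\|_{\cL^1}$ and $\|(1-\gamma)U\|_{\cC^2}$ are $O(\|R_+\|)$. As $|U|_*\leq\|R_+\|$, the same is true of $\|\gamma U\|_\dsh$. Thus
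\begin{displaymath}
\cU_S(R)=\langle S-\omega^p,\gamma U\rangle+\langle S-\omega^p,(1-\gamma)U\rangle=O(\|R_+\|),
\end{displaymath}
and $\cU_S$ is bounded in $W_1$.
\end{proof}

\section{Analytic multiplicative cocycles}\label{sec:cocycle}
Let $\mu_n(x)$ be the local multiplicity of $f^n$ at $x$. It is an integer between $1$ and $d^{kn}$, the sets $\{\mu_n\geq t\}$ are analytic, and $\mu_{n+j}(x)=\mu_n(x)\mu_j(f^n(x))$. From now on, $\delta\in(1,d)$ is fixed.

\begin{lemma}[cf. \cite{Dinh} and Section 3 in \cite{DS10}]\label{lem:E}
There are an analytic set $E\neq\PP^k$ with $f(E)=E$ and an integer $N$ with $\delta^N\geq2$ such that $\mu_N(x)\leq\delta^N$ whenever $f^N(x)\notin E$.
\end{lemma}

\begin{proof}
The set $Z:=\bigcap_{j\geq1}\{\mu_j\geq\delta^j\}$ is analytic and lies in the critical set of $f$. By Noetherianity, it is the intersection over $1\leq j\leq j_0$ for some $j_0$. Multiplicities being integers, there is $\delta_1\in(1,\delta)$ such that each $x\notin Z$ satisfies $\mu_j(x)\leq\delta_1^j$ for some $1\leq j\leq j_0$. Covering an orbit segment by consecutive blocks of this kind, we get
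\begin{equation}\label{eq:blocks}
\mu_n(x)\leq\delta_1^{n+j_0}\quad\text{if }x,f(x),\dots,f^{n-1}(x)\notin Z.
\end{equation}
If $x\in Z$ and $f(x),\dots,f^n(x)\notin Z$, then $\delta^{n+1}\leq\mu_{n+1}(x)\leq d^k\delta_1^{n+j_0}$, which bounds $n$. So the points of $Z$ return to $Z$ in bounded time, and $Y:=\bigcup_{j\geq0}f^j(Z)$ reduces to a finite union. It is thus a proper analytic subset, and $f(Y)\subset Y$.

The decreasing sequence of analytic sets $f^j(Y)$ is constant from some index $l$ on. Put $E:=f^l(Y)$, so that $f(E)=E$. If $N\geq l$ and $f^N(x)\notin E$, then $f^i(x)\notin Z$ for $i\leq N-l$. By \eqref{eq:blocks}, $\mu_N(x)\leq d^{kl}\delta_1^{N+j_0}$, which is at most $\delta^N$ for $N$ large.
\end{proof}

We fix such $E$ and $N$ for the rest of the paper.

\begin{remark}\label{rem:E}
Each $y\in E$ belongs to $f^j(Z)$ for infinitely many $j$. Hence $E\subset\{\mu_-\geq\delta\}$, where $\mu_-(y):=\lim_j\max_{f^j(x)=y}\mu_j(x)^{1/j}$ is the function studied in \cite{Dinh}. The exceptional set of \cite{Ahn18} is the union of such a level set and a level set for a second cocycle. So Theorem \ref{thm:main} also gives Theorem \ref{thm:ahn} for that set.
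\end{remark}

\section{\L ojasiewicz type inequalities}\label{sec:loja}
Write $r(y):=\dist(y,E)$. Fibers are always counted with multiplicity.

\begin{lemma}[cf. Corollary 4.4 in \cite{DS10}]\label{lem:loja}
There are integers $C_0,b\geq1$ with the following property. If $0<t\leq 1$ and $r(y),r(y')\geq t$, then there is a bijection between the fibers $f^{-N}(y)$ and $f^{-N}(y')$ that moves each point by at most $C_0t^{-b}\dist(y,y')^{1/\delta^N}$.
\end{lemma}

\begin{proof}
Let $m$ be the integer part of $\delta^N$. Let $D(y,y')\leq 1$ be the minimum, over all bijections between the two fibers, of the largest displacement. We claim that $D(y,y')=O(\dist(y,y')^{1/m})$ for $y,y'$ near any given point $y_0\notin E$.

Over a small coordinate ball centered at $y_0$, the map $f^N$ is a disjoint union of ramified coverings, each of degree at most $m$ and defined on a bounded open subset of an affine chart. Consider one of them, with domain $V$, degree $s$ and fibers $X(y)$. For $x'\in V$ and a linear form $l$ of norm one, the function $y\mapsto\prod_{x\in X(y)}l(x'-x)$ is holomorphic, is bounded independently of $x'$ and $l$, and vanishes at $f^N(x')$. By Cauchy's estimates, it is $O(\|y-f^N(x')\|)$ when $y$ and $f^N(x')$ lie in a smaller ball. Averaging the logarithm of its modulus over $l$ gives
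\begin{displaymath}
\prod_{x\in X(y)}\|x'-x\|=O(\|y-f^N(x')\|).
\end{displaymath}
So, for $y\neq y'$, the fibers over the segment $[y,y']$ all lie in the union of the open balls centered at the points of $X(y)$, of a common radius $\eta=O(\|y-y'\|^{1/s})$. The fibers vary continuously, so each connected component of this union contains as many points of $X(y')$ as of $X(y)$. These components have diameter at most $2s\eta$, which proves the claim.

By compactness, the supremum of $D(y,y')/\dist(y,y')^{1/m}$ over the pairs $y\neq y'$ in $\{r\geq t\}$ is finite for each $t>0$. It is a monotone function of $t$, and it is semi-algebraic because $D$, $\dist$ and $r$ are. It therefore grows at most like a power of $1/t$ (Proposition 2.6.1 in \cite{BCR}). Since $m\leq\delta^N$ and $\dist\leq1$, the lemma follows.
\end{proof}

Let $P_i$ be finitely many homogeneous polynomials of the same degree $s\geq 1$ whose common zero set is $E$, and put
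\begin{displaymath}
\sigma:=\Big(\|z\|^{-2s}\sum|P_i(z)|^2\Big)^{2b},\qquad c_1:=4bs.
\end{displaymath}
We scale the $P_i$ so that $\sigma\leq1$. The function $\sigma$ is smooth, vanishes exactly on $E$, and satisfies $\sigma\lesssim r^{2b}$ and $dd^c\log\sigma\geq-c_1\omega$.

Write $d^{-1}f^*\omega=\omega+dd^cG_1$ with $G_1$ smooth. Then
\begin{equation}\label{eq:green}
T_n:=d^{-n}(f^n)^*\omega=\omega+dd^cG_n,\qquad G_n:=\sum_{j=0}^{n-1}d^{-j}G_1\circ f^j.
\end{equation}
The functions $G_n$ are uniformly bounded, and their Lipschitz constants grow at most exponentially.

\begin{proposition}\label{prop:w}
Put $\alpha_n:=\delta^{-n-N}$. There is a constant $A>1$ such that, for each $n\geq1$, some $(A^n,\alpha_n)$-H\"older function $w_n$ satisfies $\omega_{w_n}\geq0$ and
\begin{displaymath}
\sigma^{q+1}(f^n)_*(\omega^{q+1})\leq A^n\,\omega_{w_n}^{q+1}.
\end{displaymath}
\end{proposition}

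\begin{proof}
The constant $A$ may increase from line to line. Let $u_n(y)$ be the mean of $-G_n$ over $f^{-n}(y)$. These functions are continuous and uniformly bounded. Pushing \eqref{eq:green} forward by $f^n$ gives
\begin{equation}\label{eq:un}
dd^cu_n=d^{-kn}(f^n)_*\omega-d^{-n}\omega.
\end{equation}
We will take for $w_n$ a fixed small multiple of $\sigma e^{u_n}$.

We first prove the H\"older estimate. Let $j:=\lceil n/N\rceil$, and let $y,y'$ satisfy $r(y')\geq r(y)>0$. If $L\geq 1$ is a Lipschitz constant of $f^N$, then $r\circ f^N\leq Lr$, since $E$ is invariant. So $r\geq L^{-j}r(y)$ on the fibers of $f^{iN}$ over $y$ and $y'$, for all $i\leq j$. Put $Q:=C_0(L^j/r(y))^b\geq 1$. Applying Lemma \ref{lem:loja} $j$ times, we get a bijection between $f^{-jN}(y)$ and $f^{-jN}(y')$ that moves each point by at most
\begin{displaymath}
Q^{1+\delta^{-N}+\delta^{-2N}+\cdots}\dist(y,y')^{\delta^{-jN}}\leq Q^2\dist(y,y')^{\alpha_n}.
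\end{displaymath}
As $u_n(y)$ is also the mean of $-G_n\circ f^{jN-n}$ over $f^{-jN}(y)$, and $\sigma\lesssim r^{2b}$, it follows that
\begin{displaymath}
\sigma(y)\,|u_n(y)-u_n(y')|\leq A^n\dist(y,y')^{\alpha_n}.
\end{displaymath}
This is trivially true when $r(y)=0$, so it holds whenever $r(y)\leq r(y')$. The identity
\begin{displaymath}
(\sigma e^{u_n})(y)-(\sigma e^{u_n})(y')=\sigma(y)\big(e^{u_n(y)}-e^{u_n(y')}\big)+e^{u_n(y')}\big(\sigma(y)-\sigma(y')\big)
\end{displaymath}
now shows that $\sigma e^{u_n}$ is $(A^n,\alpha_n)$-H\"older.

Next, every continuous q-psh function $h$ satisfies $dd^ce^h\geq e^hdd^ch$. Apply this to $h=u_n+\log(\sigma+\eta)$ for a constant $\eta>0$. Using \eqref{eq:un} and $dd^c\log(\sigma+\eta)\geq-c_1\omega$, and letting $\eta\to0$, we find
\begin{displaymath}
dd^c(\sigma e^{u_n})\geq\sigma e^{u_n}d^{-kn}(f^n)_*\omega-c_2\omega
\end{displaymath}
with $c_2\geq1$ independent of $n$. Hence $w_n:=\sigma e^{u_n}/c_2$ satisfies $0\leq\sigma(f^n)_*\omega\leq A^n\omega_{w_n}$.

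Away from the critical values of $f^n$, these currents are smooth. If the $g_i$ are the local inverse branches of $f^n$, we have there
\begin{displaymath}
\sigma^{q+1}(f^n)_*(\omega^{q+1})=\sum_i(\sigma g_i^*\omega)^{q+1}\leq\Big(\sum_i\sigma g_i^*\omega\Big)^{q+1}\leq(A^n\omega_{w_n})^{q+1}.
\end{displaymath}
The current on the left has no mass on the set of critical values, whose preimage has volume zero. The current on the right is positive on $\PP^k$. So the inequality between them holds on all of $\PP^k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We may assume that $\varphi$ is real with $\|\varphi\|_{\cC^2}\leq1$. Since $d^{-pn}(f^n)^*S$ and $T^p$ have mass one, we may also assume that $n$ is large. Put
\begin{displaymath}
g:=f^n,\qquad\Psi:=d^{-pn}g_*\varphi,\qquad M:=(d/\delta)^{n/2},
\end{displaymath}
and note that $n\lesssim M\leq d^n$. The function $v:=c_1^{-1}\log\sigma$ satisfies $\omega_v\geq0$, is smooth off $E$, and tends to $-\infty$ at $E$. Fix a smooth function $\chi_0:\RR\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Then $\chi:=\chi_0(v/M)$ is smooth on $\PP^k$ and equals $1$ near $E$.

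\begin{lemma}\label{lem:split}
There is a constant $c_3>0$, independent of $n$ and $\varphi$, such that
\begin{displaymath}
|\Psi|_*\lesssim d^{-n},\qquad|\chi\Psi|_*\lesssim 1/M,\qquad\pm dd^c\big((1-\chi)\Psi\big)\leq e^{c_3M}\omega_{w_n}^{q+1}.
\end{displaymath}
\end{lemma}

\begin{proof}
The operator $d^{-pn}g_*$ multiplies the masses of positive closed $(q+1,q+1)$-currents by $d^{-n}$. As $\pm dd^c\varphi\lesssim\omega^{q+1}$, the first estimate follows.

Fix a smooth convex function $\kappa$ on $\RR$, constant on $(-\infty,-3]$, with $0\leq\kappa'\leq1$ everywhere and $\kappa',\kappa''>0$ on $[-2,-1]$. With $\kappa'$ and $\kappa''$ evaluated at $v/M$, the form
\begin{displaymath}
\beta:=\frac2M\,\omega+dd^c\kappa(v/M)=\frac{2-\kappa'}M\,\omega+\frac{\kappa'}M\,\omega_v+\frac{\kappa''}{M^2}\,dv\wedge d^cv
\end{displaymath}
is smooth, positive and closed, of mass $2/M$. We compare it with
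\begin{displaymath}
dd^c\chi=\frac{\chi_0'}M\,(\omega_v-\omega)+\frac{\chi_0''}{M^2}\,dv\wedge d^cv,\qquad d\chi\wedge d^c\chi=\frac{(\chi_0')^2}{M^2}\,dv\wedge d^cv.
\end{displaymath}
Since $\chi_0'$ and $\chi_0''$ vanish outside $[-2,-1]$, we have $\pm dd^c\chi\lesssim\beta$ and $d\chi\wedge d^c\chi\lesssim\beta$.

Put $\widetilde\chi:=\chi\circ g$. In each chart of a fixed finite atlas, write $\varphi=\sum\varphi_i\xi_i$, where the $\xi_i$ form a fixed basis of positive $(q,q)$-forms with constant coefficients and the $\varphi_i$ are real functions bounded in $\cC^2$. The Leibniz rule and the Cauchy--Schwarz inequality give $\pm dd^c(\widetilde\chi\varphi_i)\lesssim\omega+g^*\beta$. As $0\leq\xi_i\lesssim\omega^q$, we obtain
\begin{equation}\label{eq:leibniz}
\pm dd^c(\widetilde\chi\varphi)\lesssim(\omega+g^*\beta)\wedge\omega^q.
\end{equation}
The right-hand side is positive closed of mass $1+2d^n/M$, and $\chi\Psi=d^{-pn}g_*(\widetilde\chi\varphi)$. Hence $|\chi\Psi|_*\lesssim d^{-n}+2/M\lesssim1/M$.

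For the last estimate, observe that the first and second derivatives of $v$ are $O(\sigma^{-2})$, and so are at most $e^{O(M)}$ on $\{v\geq-3M\}$. Thus $\beta\leq e^{O(M)}\omega$. Also $g^*\omega\leq e^{O(n)}\omega$, and $n\lesssim M$. On the support of $1-\widetilde\chi$ we have $\sigma\circ g\geq e^{-2c_1M}$. Combining these facts with \eqref{eq:leibniz} and $\pm dd^c\varphi\lesssim\omega^{q+1}$, we get
\begin{displaymath}
\pm dd^c\big((1-\widetilde\chi)\varphi\big)\leq e^{O(M)}(\sigma\circ g)^{q+1}\omega^{q+1}.
\end{displaymath}
It remains to push this forward by $g$ and to apply Proposition \ref{prop:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c_4>0$, independent of $n$, such that $A^ne^{c_3M}\leq e^{c_4M}$. Define $\eps$ by
\begin{displaymath}
\eps^{\alpha_n}=e^{-(c_4+1)M},\qquad\text{so that}\qquad|\log\eps|=(c_4+1)\,\delta^{n+N}M.
\end{displaymath}
Let $W$ and $\theta_0$ be given by Proposition \ref{prop:hyp}. For $n$ large, we have $\eps\leq\theta_0$ and $\supp\chi\subset\{v\leq-M\}\subset W$. For $0<\theta\leq\eps$, write
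\begin{displaymath}
\langle S_\theta-\omega^p,\Psi\rangle=\langle S_\eps-\omega^p,\Psi\rangle+\langle S_\theta-S_\eps,\chi\Psi\rangle+\langle S_\theta-S_\eps,(1-\chi)\Psi\rangle.
\end{displaymath}
We apply Corollary \ref{cor:log} to the first term, Proposition \ref{prop:hyp} (at the scales $\theta$ and $\eps$) to the second, and Proposition \ref{prop:compare} to the third. By Lemma \ref{lem:split}, this gives
\begin{align*}
|\langle S_\eps-\omega^p,\Psi\rangle|&\lesssim(1+|\log\eps|)\,d^{-n}\lesssim M(\delta/d)^n=1/M,\\
|\langle S_\theta-S_\eps,\chi\Psi\rangle|&\lesssim|\chi\Psi|_*\lesssim1/M,\\
|\langle S_\theta-S_\eps,(1-\chi)\Psi\rangle|&\lesssim e^{c_3M}A^n\eps^{\alpha_n}\leq e^{-M}\leq1/M.
\end{align*}
Now $\langle S_\theta-\omega^p,\Psi\rangle=\langle d^{-pn}g^*S_\theta-T_n^p,\varphi\rangle$. Letting $\theta\to0$ and using the continuity of $g^*$, we obtain
\begin{displaymath}
|\langle d^{-pn}(f^n)^*S-T_n^p,\varphi\rangle|\lesssim1/M=(\delta/d)^{n/2}.
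\end{displaymath}
Finally, by \eqref{eq:green}, $T=\omega+dd^cG$ where $G:=\lim G_n$ satisfies $\|G-G_n\|_\infty\lesssim d^{-n}$. Therefore
\begin{displaymath}
|\langle T^p-T_n^p,\varphi\rangle|=\Big|\sum_{j=0}^{p-1}\int(G-G_n)\,T^j\wedge T_n^{p-1-j}\wedge dd^c\varphi\Big|\lesssim d^{-n}.
\end{displaymath}
The theorem follows by adding the last two estimates.
\end{proof}

\begin{thebibliography}{DNV18}

\bibitem[Ahn16]{Ahn16}
Taeyong Ahn.
\newblock Equidistribution in higher codimension for holomorphic endomorphisms of $\mathbb{P}^k$.
\newblock {\em Trans. Amer. Math. Soc.}, 368:3359--3388, 2016.

\bibitem[Ahn18]{Ahn18}
Taeyong Ahn.
\newblock Local regularity of super-potentials and equidistribution of positive closed currents on $\mathbb{P}^k$.
\newblock {\em Math. Ann.}, 371:1163--1190, 2018. arXiv:1607.03988.

\bibitem[Ahn24]{Ahn24}
Taeyong Ahn.
\newblock Inverse images of positive closed currents under holomorphic endomorphisms of compact K\"ahler manifolds.
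\newblock arXiv:2405.00607, 2024.

\bibitem[BCR98]{BCR}
Jacek Bochnak, Michel Coste, and Marie-Fran\c{c}oise Roy.
\newblock {\em Real Algebraic Geometry}.
\newblock Springer, 1998.

\bibitem[Dem]{Demailly}
Jean-Pierre Demailly.
\newblock {\em Complex Analytic and Differential Geometry}.
\newblock Online book, Institut Fourier, Grenoble.

\bibitem[Din09]{Dinh}
Tien-Cuong Dinh.
\newblock Analytic multiplicative cocycles over holomorphic dynamical systems.
\newblock {\em Complex Var. Elliptic Equ.}, 54:243--251, 2009.

\bibitem[DNV18]{DNV}
Tien-Cuong Dinh, Vi\^et-Anh Nguy\^en, and Duc-Viet Vu.
\newblock Super-potentials, densities of currents and number of periodic points for holomorphic maps.
\newblock {\em Adv. Math.}, 331:874--907, 2018.

\bibitem[DS07]{DS07}
Tien-Cuong Dinh and Nessim Sibony.
\newblock Pull-back of currents by holomorphic maps.
\newblock {\em Manuscripta Math.}, 123:357--371, 2007.

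\bibitem[DS09]{DS09}
Tien-Cuong Dinh and Nessim Sibony.
\newblock Super-potentials of positive closed currents, intersection theory and dynamics.
\newblock {\em Acta Math.}, 203:1--82, 2009.

\bibitem[DS10]{DS10}
Tien-Cuong Dinh and Nessim Sibony.
\newblock Equidistribution speed for endomorphisms of projective spaces.
\newblock {\em Math. Ann.}, 347:613--626, 2010.

\bibitem[Fav00]{Favre}
Charles Favre.
\newblock Multiplicity of holomorphic functions.
\newblock {\em Math. Ann.}, 316:355--378, 2000.

\bibitem[LYY26]{LYY}
Qunhuan Liu, Yizhe Yang, and Zhanpeng You.
\newblock Exponential equidistribution of inverse images of algebraic cycles in projective space.
\newblock arXiv:2612.26471, 2026.

\bibitem[Taf11]{Taflin}
Johan Taflin.
\newblock Equidistribution speed towards the Green current for endomorphisms of $\mathbb{P}^k$.
\newblock {\em Adv. Math.}, 227:2059--2081, 2011.

\end{thebibliography}

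\end{document}
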